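# A short proof of Bergman's property for automorphism groups of relatively free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tolstykh proved Bergman's property for the automorphism groups of free nilpotent groups of infinite rank, and of relatively free groups of countably infinite rank with ample generic automorphisms. We give one short elementary proof of both results. It works in every variety and every infinite rank.

## 1. Introduction

A group has *Bergman's property* if its word length with respect to every generating set is bounded. Bergman [1] proved this for infinite symmetric groups and asked about the automorphism groups of free groups of infinite rank.

### Previous results

Tolstykh [17] proved that $\operatorname{Aut}F$ has Bergman's property in two cases.

* **(A)** $F$ is a free nilpotent group of any infinite rank.
* **(B)** $F$ is a relatively free group of countably infinite rank with ample generic automorphisms in the sense of Bryant and Evans [2]. This includes the free group $F_\omega$.

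Both proofs start with a diagonal argument and an Eilenberg swindle. Case (A) then uses Swan's bounded generation theorem for automorphisms of free abelian groups, the lifting theorem of Bryant and Macedońska [3], and induction on the nilpotency class. Case (B) uses Baire category and the binary tree construction of Hodges, Hodkinson, Lascar and Shelah [10].

The shortest later route I know for $F_\omega$ combines three results: ample generics [2], the general theory of Kechris and Rosendal [11], and the coarse boundedness theorem of Domat, Hoganson and Kwak [7]. It still rests on generics and the tree construction.

Roman'kov's survey [14] records Bergman's property for $\operatorname{Aut}F_\omega$ and in case (A). For other kinds of free algebras, it is known for vector spaces (Tolstykh [16], generalised by Schneider [15]) and for the free Boolean algebra of countably infinite rank (Droste and Göbel [8]).

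### What is new

A *length function* on a group $\Gamma$ is a map $\ell:\Gamma\to[0,\infty)$ with $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. Word lengths are examples.

**Theorem.** *Let $F$ be a free group of infinite rank in any nontrivial variety of groups. More generally, let $F$ be a free algebra of infinite rank in any nontrivial variety of algebras with finitary operations. Then every length function on $\operatorname{Aut}F$ is bounded. In particular, $\operatorname{Aut}F$ has Bergman's property.*

The theorem contains (A) and (B). To my knowledge it is new in this generality. It covers absolutely free groups of uncountable rank, the case of Bergman's question left open in [17].

The proof, in Sections 2–4, uses only formal properties of bases and elementary set theory. It needs no topology, generic automorphisms, commutator calculus or lifting theorems, and it uses no result from the papers above. The key step writes any sequence of block triangular automorphisms as
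$$g_n=t_n^{-1}h\,t_n\,h^{-1},$$
with a single $h$ and with the $t_n$ fixed in advance. In uncountable rank the theorem follows almost at once. In countable rank we also interpolate between two bases.

Section 5 is not needed for the theorem. It recovers the supplementary assertions that accompany (A) in [17].

The strategy of encoding a sequence in finitely many elements, with word lengths known in advance, appears in Galvin [9] and in Calegari–Freedman and Cornulier [5]. Lemma 1 adapts the familiar fact that a cocycle over a free action is a coboundary.

## 2. Bases and flags

Let $\kappa$ be the rank of $F$ and put $\Gamma=\operatorname{Aut}F$, acting on the left. Write $\langle A\rangle$ for the subgroup (or subalgebra) generated by $A$. A *basis* is a free generating set in the given variety. A set $A$ is *free* if it is a basis of $\langle A\rangle$.

Subsets of free sets are free, and so are unions of chains of free sets. A bijection between free sets extends to an isomorphism between the subgroups they generate. All bases of $F$ have cardinality $\kappa$, so $\Gamma$ is transitive on them. We use two further elementary facts.

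**Exchange.** If $A\sqcup B$ is a basis of $Q$ and $A'$ is another basis of $P=\langle A\rangle$, then $A'\sqcup B$ is a basis of $Q$. This follows directly from the universal property. In this situation we call $B$ a *basis of $Q$ over $P$*.

**Stacking.** Let $(P_\xi)_{\xi<\kappa}$ be an increasing chain with union $F$, starting at $P_0=\langle\varnothing\rangle$ and taking unions at limit ordinals. If $B_\xi$ is a basis of $P_{\xi+1}$ over $P_\xi$ for each $\xi$, then the $B_\xi$ are disjoint and their union is a basis of $F$. Indeed, induction shows that $\bigsqcup_{\eta<\xi}B_\eta$ is a basis of $P_\xi$.

Partition a basis $Z$ of $F$ into countably infinite sets $Z_\xi$, $\xi<\kappa$. We call the chain
$$\Bigl(\bigl\langle\textstyle\bigcup_{\eta<\xi}Z_\eta\bigr\rangle\Bigr)_{\xi<\kappa}$$
a *flag of $Z$*. The *stabiliser* of a flag is the group of automorphisms mapping each of its terms onto itself.

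Any two partitioned bases can be matched part by part. Hence $\Gamma$ is transitive on flags, and $\operatorname{Sym}(Z)\le\Gamma$ is transitive on the flags of $Z$.

Fix a length function $\ell$ on $\Gamma$. Call a subset of $\Gamma$ *bounded* if $\ell$ is bounded on it. A conjugate of a bounded set is bounded. So are finite unions and finite products of bounded sets.

## 3. Flag stabilisers are bounded

Let $\Omega$ be the absolutely free group on generators $t_i$, $0<i<\kappa$. Give the letters $t_i^{\pm1}$ weight $i$, and give a reduced word the sum of the weights of its letters. For infinite ordinals use the natural sum, which adds Cantor normal forms coefficientwise. Like addition of integers, it is commutative, associative and strictly increasing in each variable.

All weights are less than $\kappa$, and each ordinal below $\kappa$ is the weight of a finite, nonzero number of words. Order $\Omega$ by weight, breaking ties lexicographically. This is a well-order of type $\kappa$, and for every letter $t$,
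$$v<w\ \text{ and }\ tw\text{ is reduced as written}\quad\Longrightarrow\quad tv<tw. \tag{1}$$
Indeed, if $tv$ is also reduced as written, then prefixing $t$ preserves both the comparison of weights and the lexicographic comparison. Otherwise $tv$ has smaller weight than $v$, and hence smaller weight than $tw$.

Fix a basis $X$ of $F$ and put $S=\operatorname{Sym}(X)\le\Gamma$. Identify $X$ with $\Omega\times\mathbb N$. Left multiplication on the first coordinate makes $\Omega$ a subgroup of $S$. Put
$$X_w=\{w\}\times\mathbb N,\qquad X_{<w}=\bigcup_{v<w}X_v .$$
Let $\Phi$ be the flag $(\langle X_{<w}\rangle)_{w\in\Omega}$, and let $T$ be its stabiliser.

**Lemma 1.** *For every family $(g_i)_{0<i<\kappa}$ in $T$ there is $h\in\Gamma$ such that $g_i=t_i^{-1}h\,t_i\,h^{-1}$ for all $i$.*

*Proof.* Call a basis of $\langle X_{<w}\cup X_w\rangle$ over $\langle X_{<w}\rangle$ a *$w$-block*. These two subgroups are consecutive terms of $\Phi$, so elements of $T$ send $w$-blocks to $w$-blocks.

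If $t$ is a letter and $tw$ is reduced as written, then $t$ sends $w$-blocks to $tw$-blocks. To see this, let $B$ be a $w$-block. Then $tX_{<w}\sqcup tB$ is a basis of $\langle tX_{<w}\cup X_{tw}\rangle$. By (1) we have $tX_{<w}\subseteq X_{<tw}$. Exchange now shows that $X_{<tw}\sqcup tB$ is a basis of $\langle X_{<tw}\cup X_{tw}\rangle$.

Define a homomorphism $\rho:\Omega\to\Gamma$ by $\rho(t_i)=t_ig_i$, so that $\rho(t_i^{-1})=g_i^{-1}t_i^{-1}$. By the two observations above, $\rho(t)$ also sends $w$-blocks to $tw$-blocks whenever $tw$ is reduced as written. Let $e$ be the empty word. Induction on the length of $w$ shows that $\rho(w)X_e$ is a $w$-block for every $w$.

By stacking, the sets $\rho(w)X_e$ partition a basis of $F$. Hence
$$h(wx)=\rho(w)x\qquad(w\in\Omega,\ x\in X_e)$$
defines an automorphism $h$. It satisfies $ht_i=\rho(t_i)h=t_ig_ih$, which is the required identity. ∎

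**Corollary 2.** *The stabiliser of each flag is bounded.*

*Proof.* All these stabilisers are conjugate to $T$. If $T$ is unbounded, choose $g_n\in T$ with $\ell(g_n)>2\ell(t_n)+n$ for $n=1,2,\dots$, and put $g_i=1$ for infinite $i$. Lemma 1 gives $h$ with $\ell(g_n)\le2\ell(t_n)+2\ell(h)$ for all $n$, a contradiction. ∎

**Proof of the theorem for uncountable $\kappa$.** An unbounded group has an unbounded countable subgroup. By Corollary 2, it therefore suffices to show that every countable subgroup $G\le\Gamma$ stabilises a flag of $X$.

Every countable subset of $X$ lies in a countable $C\subseteq X$ such that $\langle C\rangle$ is $G$-invariant. To obtain $C$, adjoin the basis elements needed to write the $G$-images of the elements already present, and repeat $\omega$ times.

Enumerate $X=\{x_\xi:\xi<\kappa\}$. Recursively choose such sets $C_\xi$ so that $C_\xi$ contains $x_\xi$ and infinitely many elements outside $\bigcup_{\eta<\xi}C_\eta$. This is possible because that union has size less than $\kappa$. The sets $C_\xi\setminus\bigcup_{\eta<\xi}C_\eta$ partition $X$ and define a $G$-invariant flag. ∎

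## 4. Countable rank

In Lemmas 3–5 we assume $\kappa=\omega$. We show that any two bases of $F$ are joined by four steps, each between bases sharing a flag. For the first observation, compare [4, Lemma 2.1].

**Lemma 3.** *Let $Z$ be a basis of $F$, and let $D\subseteq C\subseteq Z$ with $C\setminus D$ infinite. If $A\sqcup B$ is a basis of $F$ and $A\subseteq\langle D\rangle$, then $\langle C\rangle$ has a basis $A\sqcup B'$ with $|B'|=|B|$.*

*Proof.* Choose a bijection $Z\to C$ fixing $D$ pointwise. It extends to an isomorphism $F\to\langle C\rangle$ fixing $A$ pointwise. Let $B'$ be the image of $B$. ∎

**Lemma 4.** *For any two bases $Z,Z'$ of $F$, some basis of $F$ has infinite intersection with each of them.*

*Proof.* Call a finite set *primitive* if it lies in a basis of $F$. A primitive set $A$ can be enlarged to a primitive set in each of the following ways.

* We can add a new element of $Z$. Choose a finite $D\subseteq Z$ with $A\subseteq\langle D\rangle$, and take $z\in Z\setminus D$. By Lemma 3, $A$ lies in a basis of $\langle Z\setminus\{z\}\rangle$. So $A\sqcup\{z\}$ is primitive by exchange.
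* In the same way, we can add a new element of $Z'$.
* We can make $\langle A\rangle$ contain any prescribed element, by adding finitely many members of a basis containing $A$.

Start from the empty set and cycle through these three operations, prescribing each element of $Z$ in turn. The union of the resulting chain is free, generates $F$, and meets both $Z$ and $Z'$ in infinite sets. ∎

**Lemma 5.** *If two bases $Z,Z'$ of $F$ have infinite intersection, then some basis of $F$ shares a flag with each of them.*

*Proof.* Put $Z^{(k)}=Z$ for even $k$ and $Z^{(k)}=Z'$ for odd $k$. Choose subsets $Y_0\subset Y_1\subset\cdots$ of $Z\cap Z'$ with $Y_0$ and all $Y_{k+1}\setminus Y_k$ infinite. Recursively choose finite sets $E_k\subseteq Z^{(k)}$ with
$$E_k\subseteq\langle E_{k+1}\rangle,\qquad E_k\subseteq E_{k+2},$$
so that the even terms exhaust $Z$ and the odd terms exhaust $Z'$. Put $A_k=E_k\cup Y_k$ and $P_k=\langle A_k\rangle$.

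The set $A_k$ has infinite complement in the basis $Z^{(k)}$. Apply Lemma 3 with
$$A=A_k,\qquad D=E_{k+1}\cup Y_k,\qquad C=A_{k+1}\subseteq Z^{(k+1)}.$$
It gives an infinite basis $B_k$ of $P_{k+1}$ over $P_k$. By stacking, $W=A_0\sqcup B_0\sqcup B_1\sqcup\cdots$ is a basis of $F$.

The chain $\langle\varnothing\rangle,P_0,P_2,\dots$ is a flag of both $Z$ and $W$. The chain $\langle\varnothing\rangle,P_1,P_3,\dots$ is a flag of both $Z'$ and $W$. ∎

The last lemma is a weak form of a lemma of Dixon, Neumann and Thomas [6]. It holds for every infinite $\kappa$. Write $S_A$ for the pointwise stabiliser of $A\subseteq X$ in $S$.

**Lemma 6.** *If $X=A\sqcup B\sqcup C$ with all three parts of size $\kappa$, then $S=(S_A\cup S_B\cup S_C)^4$.*

*Proof.* Let $\sigma\in S$. One of the three parts, say $P$, has $\kappa$ points outside $\sigma A$. Call the other parts $Q$ and $R$, and split $P\setminus\sigma A$ into two halves of size $\kappa$.

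Swap $Q\cap\sigma A$ into the first half by a permutation of $P\cup Q$. Then swap $R\cap\sigma A$ into the second half by a permutation of $P\cup R$. This moves $\sigma A$ to a set $A'\subseteq P$.

Let $D$ be a union of two of the three parts that contains $A\cup P$. Both $D\setminus A$ and $D\setminus A'$ have size $\kappa$. So some permutation of $D$ returns each point of $A'$ to its original position in $A$. Thus $\sigma$, followed by three elements of $S_A\cup S_B\cup S_C$, lies in $S_A$. ∎

**Proof of the theorem for $\kappa=\omega$.** Each of $S_A,S_B,S_C$ in Lemma 6 stabilises a flag. For $S_A$, take any partition of $X$ into infinite sets whose first part is $B\cup C$, and similarly for the others. So $S$ is bounded, by Corollary 2 and Lemma 6.

Let $g\in\Gamma$. Apply Lemma 4 to $X$ and $gX$, and then apply Lemma 5 twice. This gives bases $f_0X,\dots,f_4X$, with $f_j\in\Gamma$, $f_0=1$ and $f_4=g$, in which consecutive bases share a flag.

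The flags of $f_jX$ are the flags $f_j\sigma\Phi$ with $\sigma\in S$. So for each $j<4$ there are $\sigma,\tau\in S$ with $f_j\sigma\Phi=f_{j+1}\tau\Phi$, which means $f_j^{-1}f_{j+1}\in\sigma T\tau^{-1}$. Multiplying these four elements, we obtain
$$\Gamma=(ST)^4S. \tag{2}$$
Since $S$ and $T$ are bounded, so is $\Gamma$. ∎

## 5. The supplementary assertions

In case (A), Tolstykh also shows that $\Gamma$ is perfect, is generated by involutions, and has cofinality greater than $\kappa$. He further shows that the variety is a "BMN-variety", which is the generation statement of Proposition 8 below. We recover all of these.

Equation (2) holds in every infinite rank. For uncountable $\kappa$, Section 3 shows that each $g\in\Gamma$ stabilises a flag of $X$, and hence lies in $STS$.

Here we use three classical facts about $S$:

* Every permutation is a product of two permutations of order at most two.
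* Every element of $S$ is a commutator (Ore [13]).
* $S$ is not the union of a chain of at most $\kappa$ proper subgroups (Macpherson and Neumann [12, Theorem 1.1]).

**Proposition 7.** *For every $F$ as in the theorem, $\Gamma$ is perfect, is generated by involutions, and is not the union of a chain of at most $\kappa$ proper subgroups.*

*Proof.* By (2) and Lemma 1, the conjugates of $S$ generate $\Gamma$. This gives the first two claims.

Suppose that such a chain exists. Some member contains $S$, so we may assume that all members do. By (2), no member contains $T$. List the members as $H_i$, $0<i<\kappa$, in any order and allowing repetitions. Choose $g_i\in T\setminus H_i$. The element $h$ of Lemma 1 lies in some $H_i$, and then $g_i=t_i^{-1}ht_ih^{-1}\in H_i$, a contradiction. ∎

Since $\Gamma$ is perfect, every symmetric generating set $U$ satisfies a relation of odd length. Words of bounded length can therefore be padded to a common length. So $\Gamma=U^k$ for some $k$, even when $1\notin U$.

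A *moiety* is a set $Y\subseteq X$ with $|Y|=|X\setminus Y|=\kappa$. Let $\Gamma_Y$ be the group of automorphisms that fix $Y$ pointwise and map $\langle X\setminus Y\rangle$ onto itself.

**Proposition 8.** *Let $F$ be a relatively free nilpotent group of infinite rank, and let $X=A\sqcup B\sqcup C$ be a partition of a basis into moieties. Then $\Gamma_A$ and $\Gamma_B$ generate $\Gamma$.*

*Proof.* Let $H$ be the subgroup they generate. It contains $S_A$ and $S_B$. It also contains $S_C$, which is conjugate to $S_B$ by an element of $S_A$. By Lemma 6, $H$ contains $S$, and therefore contains $\Gamma_Y$ for every moiety $Y$.

*Step 1: $H$ contains every automorphism that is trivial on $F/[F,F]$.* We use the pigeonhole argument of [17]. Let $\gamma_kF$ denote the terms of the lower central series, and let $I_k$ be the group of automorphisms trivial on $F/\gamma_kF$. An endomorphism of a nilpotent group that induces the identity on the abelianisation induces the identity on every lower central factor. Hence it is an automorphism.

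Let $k\ge2$ and $\alpha\in I_k$. Partition $X$ into moieties $Y_1,\dots,Y_{k+2}$. For $x\in X$, the element $x^{-1}\alpha(x)$ is, modulo $\gamma_{k+1}F$, a product of commutators of weight $k$ in elements of $X$ and of inverses of such commutators. Each commutator, together with $x$, involves at most $k+1$ basis elements, and so avoids some $Y_j$. Thus
$$x^{-1}\alpha(x)\equiv c_{x,1}\cdots c_{x,k+2}\pmod{\gamma_{k+1}F},$$
where $c_{x,j}\in\gamma_k\langle X\setminus Y_j\rangle$, and $c_{x,j}=1$ when $x\in Y_j$.

The maps $x\mapsto xc_{x,j}$ define elements of $\Gamma_{Y_j}$ whose product equals $\alpha$ modulo $I_{k+1}$. So $I_k\subseteq HI_{k+1}$. Since $I_k=1$ for large $k$, we get $I_2\le H$.

*Step 2: $H$ contains every automorphism $\alpha$ that fixes a moiety $Y$ pointwise.* Put $Z=X\setminus Y$. Then $\alpha$ induces an automorphism of $\langle Z\rangle$, viewed as the quotient of $F$ by the normal closure of $Y$. After multiplying by an element of $\Gamma_Y$, we may assume that this induced automorphism is trivial. For $z\in Z$ we then have $\alpha(z)\equiv zy_z$ modulo $[F,F]$, with $y_z\in\langle Y\rangle$.

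Split $Z$ into moieties $Z_1,Z_2$. Let $\varepsilon_j$ send $z$ to $zy_z$ for $z\in Z_j$ and fix the rest of $X$. Then $\varepsilon_1\in\Gamma_{Z_2}$ and $\varepsilon_2\in\Gamma_{Z_1}$. Hence $\alpha\in\varepsilon_1\varepsilon_2I_2\subseteq H$.

*Step 3: $H$ contains $T$.* Let $g\in T$, and let $Y$ be a moiety that is a union of sets $X_w$. Both $X_w$ and $gX_w$ are $w$-blocks. By stacking, there is an automorphism $u$ that agrees with $g$ on $Y$ and fixes $X\setminus Y$ pointwise. Step 2 applies to both $u$ and $u^{-1}g$, so $g\in H$.

Now (2) gives $H=\Gamma$. ∎
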